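\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\newcommand{\ko}{\mathcal O}
\newcommand{\kf}{\mathcal F}
\newcommand{\kg}{\mathcal G}
\newcommand{\kh}{\mathcal H}
\newcommand{\kw}{\mathcal W}
\newcommand{\ku}{\mathcal U}
\newcommand{\fg}{\mathfrak g}
\newcommand{\fS}{\mathfrak S}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\CC}{\mathbb C}
\newcommand{\PP}{\mathbb P}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\td}{td}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Sym}{Sym}

\begin{document}

\title{The homotopy type of moduli spaces of sheaves on elliptic surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

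\begin{abstract}
On an elliptic surface with a section, the moduli spaces of stable sheaves with coprime rank and fiber degree and of a given dimension are birational to each other and have the same Hodge numbers. We classify them up to homotopy equivalence when the fibers are integral and not all smooth. Unless the surface is K3, two of them have isomorphic cohomology rings only if they are isomorphic varieties, and a Farey interval is a complete invariant. In particular, outside the range where Bernardara and Hein obtain an isomorphism, the Fourier--Mukai transform changes the homotopy type. The proof goes through a closed formula for the Riemann--Roch polynomials of the moduli spaces.
\end{abstract}

\maketitle

\section{Introduction}

Let $\pi:X\to C$ be a smooth projective elliptic surface with a section $\sigma$, over a curve of genus $g$ with Jacobian $J$. We assume that all fibers are integral and that at least one is singular, so that $\chi_0:=\chi(\ko_X)>0$. If $f$ is the class of a fiber, then $K_X$ is numerically equivalent to $\kappa f$, where $\kappa=2g-2+\chi_0$. Thus $\kappa=0$ exactly when $X$ is K3. Fix Chern classes $v$ with rank $r>0$ and fiber degree $-d$ prime to $r$, and write $2t=\chi_0-\chi(v,v)$. For $t\geq0$, the torsion free sheaves of class $v$ which are stable on the general fiber form a smooth projective variety $M_X(v)$, birational to $J\times X^{[t]}$. We decide when two of these varieties have the same homotopy type.

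For $t\le1$ the birational map is an isomorphism, so let $t\geq2$. The fractions with denominator at most $t$ cut $(0,\frac12)$ into open intervals, which we call \emph{chambers}. Set
\[
\lambda(v)=a/r,\qquad\text{where } ad\equiv1 \pmod r \text{ and } 0\le a<r,
\]
and let $I(v)$ be the chamber which contains $\lambda(v)+\epsilon$ or $1-\lambda(v)-\epsilon$ for small $\epsilon>0$. Our main result, Theorem \ref{main}, states that if $X$ is not K3 and $v,v'$ have the same $t$, then
\[
H^*(M_X(v),\CC)\cong H^*(M_X(v'),\CC)
\iff I(v)=I(v')\iff M_X(v)\cong M_X(v'),
\]
where the first isomorphism is one of graded algebras. Hence the moduli spaces of dimension $g+2t$ realize exactly $\frac12\sum_{q\le t}\varphi(q)$ homotopy types, where $\varphi$ is Euler's function. The K3 case has to be excluded, because birational hyperk\"ahler manifolds are diffeomorphic \cite{Hu}.

The comparison of $M_X(v)$ with the Hilbert scheme goes back to Friedman \cite{Fr}. In rank two he constructed a birational map, proved that it is an isomorphism for $t\le2$, and conjectured the same for every $t$ \cite[Part III, Conjecture 4.13]{Fr}. Birationality in all ranks is due to Bridgeland \cite{Br} and Yoshioka \cite{Yo1}, and Bridgeland obtained an isomorphism when $at<r$.

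Bernardara and Hein \cite{BH} factored the birational map into steps $M_X(v)\dashrightarrow M_X(\hat v)$ induced by the relative Poincar\'e sheaf. Here $0<d<r$, and $\hat v$ has rank $d$ and fiber degree $r$. They showed that a step is an isomorphism if $t<r$ or $t=r=2$, that it is a Mukai flop in the remaining cases with $t<r+d$, and that it always identifies the Picard groups. They also sketched why Friedman's conjecture should fail for $t=4$. They work on K3 surfaces and expect the same statements on other elliptic surfaces. Since then these maps have been studied by wall crossing \cite{Yo2,LM,Yo3}. In particular, Yoshioka \cite{Yo2} shows, for a larger class of surfaces than ours, that $M_X(v)$ agrees with $J\times X^{[t]}$ in codimension one and has the same Hodge numbers.

These results describe birational maps and the invariants which they preserve. We are not aware of earlier work which separates the moduli spaces topologically. For $X$ not K3 we obtain, with no restriction on $t$, that \emph{$M_X(v)$ and $M_X(\hat v)$ are homotopy equivalent if and only if $t<r$ or $t=r=2$}. Likewise, for every $t\geq3$ the rank two moduli space is not homotopy equivalent to $J\times X^{[t]}$, so Friedman's conjecture fails already in topology. We also classify the moduli spaces up to diffeomorphism when the surface varies. We do not treat surfaces with reducible fibers or without a section.

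The invariant we use is the top intersection form on $H^2$. We obtain it from a formula for the Riemann--Roch polynomial, Theorem \ref{RR}. For the Hilbert scheme itself, this formula is, on the usual determinant line bundles, a case of the theorem of G\"ottsche and Mellit \cite{GM}. For the other moduli spaces it amounts to counting sections of line bundles on $X^{[t]}$ which are movable but not nef. We bound their number from above by degenerating an elliptic curve. The first error in this bound is proportional to $1-g$. Since it cannot change sign, it vanishes. The degeneration is known in the theory of the quantum Hall effect as the thin torus limit \cite{BK}, and Cavey \cite{Ca} counts sections on Hilbert schemes of toric surfaces by a related use of leading terms.

Section 2 realizes the moduli spaces as relative ample models of $X^{[t]}$. Section 3 contains the count of sections, and Section 4 the Riemann--Roch formula. The classification is proved in Section 5. An elementary computation with roots of unity is left to the Appendix.

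All varieties are complex, and cohomology has complex coefficients unless stated otherwise.

\section{Moduli spaces as models of the Hilbert scheme}

Fix $t\geq2$ and let $\rho:X^{[t]}\to C^{(t)}$ send $Z$ to the cycle $\pi_*Z$. The punctual Hilbert scheme of length $k$ has dimension $k-1$, so all fibers of $\rho$ have dimension $t$. Hence the complement of the open set
\[
U=\{Z\in X^{[t]} : Z\cap F\text{ has length at most $2$ for every fiber }F\}
\]
has codimension at least two. Let $\mu$ be the symmetrization of divisors, or of classes in $H^2(X)$, and let $2\delta$ be the Hilbert--Chow exceptional divisor. Tautological classes satisfy $c_1(G^{[t]})=\mu(c_1(G))-\rk(G)\delta$, and $K_{X^{[t]}}=\mu(K_X)$ is pulled back from $C^{(t)}$. As $\chi_0>0$, we have $H^1(X)=H^1(C)$, the Albanese variety of $X^{[t]}$ is $J$, and every class in $H^2(X^{[t]})$ is uniquely of the form
\begin{equation}\label{coord}
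D=\mu(\alpha)-n\delta+\gamma,\qquad \alpha\in H^2(X),\quad n\in\CC,\quad\gamma\in H^2(J).
\end{equation}
We always write $x=\alpha.f$.

\begin{theorem}\label{models}
For each chamber $I$ there is a smooth projective variety $M_I$ with a morphism $\rho_I:M_I\to C^{(t)}$ such that:
\begin{enumerate}
\item $M_X(v)\cong J\times M_I$ whenever $I(v)=I$;
\item $U$ embeds in $M_I$ over $C^{(t)}$ as an open set with complement of codimension at least two, so that $M_I$ and $X^{[t]}$ have the same $\Pic$ and $H^2$;
\item $x\mu(\sigma)-n\delta$ is $\rho_I$-ample for all $(x,n)$ in a nonempty open cone on which $x>0$ and $n/x\in I$.
\end{enumerate}
\end{theorem}

Parts (1) and (2) are close to results of \cite{BH,Yo2}. We give proofs because we need the precise form (3). Recall from \cite[Theorem 1.1 and \S7.1]{Br} that $M_X(v)$ is empty for $t<0$. For $t\geq0$ it is irreducible of dimension $g+2t$, and it is a fine moduli space of slope stable sheaves for a suitable polarization.

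\subsection{One step of the algorithm}
Identify $X$ with its compactified relative Jacobian, and let $\Psi$ be the autoequivalence of the derived category given by the Poincar\'e sheaf $\mathcal P$. For $0<d<r$, the class $\hat v=-\Psi(v)$ has rank $d$, fiber degree $r$ and the same $t$. One checks that
\begin{equation}\label{neigh}
\lambda(\hat v)=\hat a/d\quad\text{with}\quad ad-\hat ar=1.
\end{equation}
In particular, any fraction strictly between $\lambda(\hat v)$ and $\lambda(v)$ has denominator at least $r+d$. The next Lemma is the isomorphism theorem of \cite{BH}, whose argument does not need $X$ to be K3.

\begin{lemma}\label{step}
If $t<r$, every $E\in M_X(v)$ is locally free. If moreover $0<d<r$, then $\Psi[1]$ induces an isomorphism $M_X(v)\cong M_X(\hat v)$.
\end{lemma}
\begin{proof}
If $E'\subset E$ and $E/E'$ is supported on finitely many fibers, Riemann--Roch gives $t(E')=t(E)+\chi(E,E/E')$. Applied to $E\subset E^{\vee\vee}$, this yields $t\geq r\cdot\mathrm{length}(E^{\vee\vee}/E)$, so $E$ is locally free.

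Suppose that $E|_F$ has a subsheaf $S$ of rank $r_0\geq1$ with $\chi(S)=d_0\geq1$. Then the kernel of $E\to E|_F/S$ has invariant $t-rd_0-dr_0<0$, which is impossible. Therefore a line bundle of degree zero on $F$ with a nonzero map to $E|_F$ is one of the finitely many stable factors of the maximal subsheaf of slope zero. For general $F$ there is no such line bundle. So $H^0(E\otimes\mathcal P_y)=0$ for all but finitely many $y\in X$.

It follows that $\Psi(E)[1]$ is a sheaf of projective dimension at most one which is locally free off a finite set. It is thus torsion free, and it is stable on the general fiber. We obtain an injective morphism between smooth projective varieties of the same dimension, hence an isomorphism.
\end{proof}

\subsection{The relative ample class}

\begin{proposition}\label{ample}
Let $r>t$ and $2a<r$. Then $M_X(v)\cong J\times M$, where $M$ is a smooth projective variety over $C^{(t)}$ which has property (2) of Theorem \ref{models} and on which $r\mu(\sigma)-a\delta$ is relatively ample.
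\end{proposition}
\begin{proof}
We use the following facts from \cite[Lemma 6.5 and \S7]{Br}. There is a relative Fourier--Mukai equivalence $\Phi$ over $C$ which sends the class of an ideal sheaf $I_Z$ of colength $t$ to $v$, and which acts on rank and fiber degree by a matrix
$\left(\begin{smallmatrix}r&a\\-d&*\end{smallmatrix}\right)\in\mathrm{SL}_2(\ZZ)$.
Up to a shift, $\Phi^{-1}$ sends points $y$ to stable sheaves $\mathcal Q_y$ of rank $a$ and degree $-r$ on fibers. Finally, $\Phi$ gives an open embedding into $M_X(v)$ of the set of those sheaves in $J\times X^{[t]}$ which have no nonzero map to any $\mathcal Q_y$.

A map $I_Z\to\mathcal Q_y$ factors through the ideal of $Z\cap F$ in a fiber $F$. For $Z\in U$ this ideal has degree at least $-2>-r/a$, so the map is zero. Thus $J\times U$ is open in $M_X(v)$. The projection to the abelian variety $J$ extends to $M_X(v)$, and it is equivariant for the action of $J$ by tensor product. Hence $M_X(v)\cong J\times M$, where $M\supset U$ is the fiber over $0$.

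Let $\mathcal E$ be a universal bundle on $X\times M$ and put $\mathcal T=R^1(\pi\times1)_*\mathcal End_0(\mathcal E)$. Locally, $\mathcal T$ is the cokernel of a map of vector bundles which is generically bijective on each $C\times\{E\}$. The determinant of this map defines a divisor of degree $-\chi(\mathcal End_0E)=2t$ on $C$, supported at the fibers where $E$ is not simple. We get a morphism $M\to C^{(2t)}$. For $E=\Phi(I_Z)$ we have
\[
\Hom(E,E\otimes\ko_F)=\Hom(I_Z,I_Z\otimes\ko_F),
\]
so for general $Z$ the support of the divisor is $\pi(Z)$. The $t$ multiplicities are equal by symmetry, hence equal to $2$. Since doubling $C^{(t)}\to C^{(2t)}$ is a closed embedding, $\rho|_U$ extends to $\rho_M:M\to C^{(t)}$.

The direct image of $\mathcal T$ on $M$ is the traceless part of $T_{M_X(v)}|_M$. If $V\subset C$ is an open set over which $K_X$ is trivial, Serre duality makes this bundle self-dual over $V^{(t)}$. So $K_M$ is numerically trivial over $C^{(t)}$. Now $M$ and $X^{[t]}$ are birational relative minimal models, hence isomorphic in codimension one \cite[3.52--3.54]{KM}. This proves (2).

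The determinant of $E\in M$ depends only on $\rho_M(E)$, because the Albanese map of $M$ factors through $\rho_M$. By the theorem of Le Potier and Li \cite[\S8.2]{HL}, there is a class $w\in K(X)$ of rank zero and fiber degree $e\neq0$, with $\chi(w,v)=0$, such that $\det R\Hom(w,\mathcal E)$ is ample on every projective family of distinct slope stable bundles of class $v$ and fixed determinant. This line bundle is therefore $\rho_M$-ample. On $U$ it equals $\det R\Hom(\Phi^{-1}w,I_Z)$, and $(\Phi^{-1}w)^\vee$ has rank $-ae$ and fiber degree $-re$. Its class is thus $\mu(\alpha)-n\delta$ with $n/x=a/r$. Restriction to a general fiber of $\rho$ shows that $x>0$.

If $V$ is a disjoint union of small discs, then $\alpha-x\sigma$ vanishes in $H^2(\pi^{-1}V)$. So $\mu(\alpha-x\sigma)$ vanishes on the part of $X^{[t]}$ over $V^{(t)}$, and by (2) also on the part of $M$ over $V^{(t)}$. We may therefore replace $\alpha$ by $x\sigma$.
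\end{proof}

\begin{proof}[Proof of Theorem \ref{models}]
We first show that, for fixed $t$, the variety $M_X(v)$ depends only on $\lambda(v)$. In Proposition \ref{ample}, $M$ is the relative Proj of $\bigoplus_m\rho_*\ko(m(r\mu(\sigma)-a\delta))$, so this holds if $r>t$ and $2a<r$. If $r>t$ and $2a>r$, we dualize the bundles, which replaces $\lambda$ by $1-\lambda$. An arbitrary class can be twisted by a multiple of $\sigma$ so that its fiber degree is any large integer in the given residue class modulo the rank. It is then of the form $\hat v$ with $r>t$, and Lemma \ref{step} applies.

If $r>t$, then by \eqref{neigh} the interval $(\lambda(\hat v),\lambda(v)]$ contains no fraction of denominator at most $t$. By iterating Lemma \ref{step}, we can therefore replace $\lambda(v)$ by the largest such fraction not exceeding it, without changing $M_X(v)$. Every interval contains fractions of denominator greater than $t$, and for these duality applies. So $M_X(v)$ depends only on $I(v)$. We define $M_I$ by applying Proposition \ref{ample} to one fraction $a/r\in I$. Part (3) follows from the openness of ampleness.
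\end{proof}

\subsection{Translations by differentiable sections}
The following Lemma will let us pass from algebraic to arbitrary classes. The smooth locus $X^\circ$ of $\pi$ is a group scheme over $C$ which acts on $X$. Its Lie algebra is the line bundle $\fg=R^1\pi_*\ko_X$, and $\exp:\fg\to X^\circ$ is surjective with kernel $R^1\pi_*\ZZ$. A $C^\infty$ section $s$ of $X^\circ$ defines a diffeomorphism $\tau_s$ of $X$.

\begin{lemma}\label{transl}
For every $s$ there is an orientation preserving diffeomorphism of $M_I$ which acts on the classes \eqref{coord} by $(\alpha,n,\gamma)\mapsto(\tau_s^*\alpha,n,\gamma)$. As $s$ varies, the planes $\tau_s^*(\CC\sigma+\CC f)$ have Zariski dense union in $H^2(X)$.
\end{lemma}
\begin{proof}
Let $\fg^{[t]}$ be the vector bundle on $C^{(t)}$ with fiber $H^0(\fg|_{\mathfrak d})$ at a divisor $\mathfrak d$. Any $Z$ is a subscheme of $\pi^{-1}(\rho(Z))$, so $\fg^{[t]}$ acts on $X^{[t]}$ over $C^{(t)}$ through $\exp$, preserving $U$. The corresponding commuting vertical vector fields extend to $M_I$ by Hartogs' theorem. They are complete because $\rho_I$ is proper. Thus $\fg^{[t]}$ acts on $M_I$ as well.

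Cover $C^{(t)}$ by sets $V_i^{(t)}$, where $V_i$ is a disjoint union of discs on which $s=\exp\xi_i$ for a $C^\infty$ section $\xi_i$ of $\fg$. The differences $\xi_i-\xi_j$ lie in the kernel of $\exp$, so they are holomorphic. They define a cocycle of sections of $\fg^{[t]}$ which act trivially. By a partition of unity, write it as $\eta_i-\eta_j$ with $C^\infty$ sections $\eta_i$ of $\fg^{[t]}$. The actions of the $\eta_i$ glue to diffeomorphisms of $M_I$ and of $X^{[t]}$ which agree on $U$.

They lie over $C^{(t)}$ and are holomorphic on its fibers, and the second one preserves the exceptional divisor. So they preserve the orientation, $\gamma$ and $\delta$. For $c$ in the support of $\mathfrak d$, the vector $\eta_i(\mathfrak d)(c)-\xi_i(c)$ is independent of $i$. Scaling it to zero gives a homotopy from the induced map of $X^{(t)}$ to $\tau_s^{(t)}$. This proves the first claim.

The sheaf of $C^\infty$ sections of $\fg$ is fine, so every class in $H^1(C,R^1\pi_*\ZZ)$ is the class of the cocycle $\xi_i-\xi_j$ for some $s$. Over $V_i$, the cycle $s(C)-\sigma$ bounds the chain swept out by $\exp(\epsilon\xi_i)$ for $0\le\epsilon\le1$. The difference of two such chains is dual to $\xi_i-\xi_j$. Hence, up to sign, the cocycle represents the image of $[s(C)]-\sigma$ in $f^\perp/f=H^1(C,R^1\pi_*\CC)$. These images thus form a Zariski dense lattice, and the second claim follows.
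\end{proof}

\section{Counting sections on the Hilbert scheme}

In this Section $t\geq0$ varies, and we fix integers $x$ and $n$ with $n$ even and $0<2n\le x$. Let $B$ be a line bundle of degree $b$ on $C$, and set
\[
L=\ko_X(x\sigma)\otimes\pi^*B,\qquad D=\mu(L)-n\delta,\qquad \kf_t=\rho_*\ko_{X^{[t]}}(D).
\]
The number $N_t=\chi(C^{(t)},\kf_t)$ is a polynomial in $b$, and it equals $h^0(X^{[t]},D)$ for $b\gg0$. Put $\Theta=\sum_tN_tz^t$. For an $x$-th root of unity $\zeta$, let
\[
\nu_\zeta=|1+\zeta+\dots+\zeta^{n-1}|^2 .
\]
Note that $\nu_1=n^2$ and $\sum_\zeta\nu_\zeta=xn$.

\begin{theorem}\label{count}
Set $z=u(1+u)^{n^2-1}$ and $\Omega(\nu)=(1+\nu u)(1+u)^{-\nu}$. Then
\[
\Theta=(1+u)^{\chi(L)}\,\Omega(n^2)^{g-1}\prod_{\zeta^x=1,\ \zeta\neq1}\Omega(\nu_\zeta)^{\kappa/2}.
\]
\end{theorem}

We write $[z^t]$ for the coefficient of $z^t$. A change of variable in a residue gives, for any series $G$,
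\begin{equation}\label{res}
[z^t]\,G=[u^t]\,G\cdot(1+n^2u)(1+u)^{-(n^2-1)t-1}.
\end{equation}
In the proof of Theorem \ref{count} we also allow $X$ to be a product $F\times C$ with $F$ an elliptic curve, in which case $\chi_0=0$.

\subsection{Deforming the surface}

\begin{lemma}\label{mov}
The stable base locus of $D$ over $C^{(t)}$ lies in a closed set $\Sigma$ of codimension at least two. In a family of surfaces, the relative stable base locus lies in the union of the sets $\Sigma$, which is closed.
\end{lemma}
\begin{proof}
Let $\Sigma$ be the set of $Z$ for which $\pi_*\ko_X(2\sigma)\to\pi_*\ko_Z(2\sigma)$ is not surjective. By Nakayama's lemma, this means that some $Z\cap F$ has length at least three or belongs to the pencil $|\ko_F(2\sigma)|$. So $\Sigma$ lies over the discriminant of $C^{(t)}$, with fibers of dimension $t-1$ over its general points. Thus it has codimension at least two.

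If $Z\notin\Sigma$ and $V\supset\pi(Z)$ is affine, an element of $\bigwedge^tH^0(\pi^{-1}V,\ko(2\sigma))$ gives a section of $\mu(2\sigma)-\delta$ which does not vanish at $Z$. Modulo pullbacks from $C^{(t)}$ we have $D=n(\mu(2\sigma)-\delta)+(x-2n)\mu(\sigma)$, and $\mu(\sigma)$ is $\rho$-semiample. The same argument applies in families.
\end{proof}

\begin{lemma}\label{flat}
Consider an algebraic family of triples $(X\to C,\sigma,B)$ over a smooth connected curve $S$. The sheaves $\kf_t$ are the fibers of an $S$-flat coherent sheaf. In particular, $N_t$ is constant.
\end{lemma}
\begin{proof}
Let $\rho:H\to Y$ be the map from the relative Hilbert scheme to the relative symmetric product of the curves. The sheaf $\rho_*\ko(D)$ is torsion free, hence flat over $S$. We have to identify its fiber at a point $0\in S$.

As $K_H$ is pulled back from $Y$ and $D$ is big over $Y$, a $D$-minimal model program over $Y$ terminates by \cite{BCHM}. It gives a $\mathbb Q$-factorial variety $\rho':H'\to Y$ on which the transform $D'$ is nef and big over $Y$. The map $H\dashrightarrow H'$ is an open embedding outside $\Sigma$, and it is crepant. Hence $(H',H'_0)$ is plt, and the fiber $H'_0$ is normal \cite[5.51]{KM}.

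By adjunction, $H_0\dashrightarrow H'_0$ is crepant. So every prime divisor of $H'_0$ has discrepancy zero over the smooth variety $H_0$, and is therefore a divisor of $H_0$. It follows that $H_0\setminus\Sigma$ has complement of codimension at least two in both $H_0$ and $H'_0$.

The sheaf $\ko(D')$ is Cohen--Macaulay \cite[5.25]{KM}, and so is its restriction to the Cartier divisor $H'_0$. Therefore $\rho'_*(\ko(D')|_{H'_0})=\rho_*(\ko(D)|_{H_0})$. Finally, $R^1\rho'_*\ko(D')=0$ by Kawamata--Viehweg vanishing, so this sheaf is the fiber of $\rho'_*\ko(D')=\rho_*\ko(D)$.
\end{proof}

The surface $X$ has a Weierstrass equation $\mathsf y^2=\mathsf x^3+p_4\mathsf x+p_6$ with $p_i\in H^0(\fg^{-i})$, and $\deg\fg=-\chi_0$. We call $X$ \emph{special} if $p_4=0$. Then $p_6$ has $6\chi_0$ simple zeros. The products $F_0\times C$, where $F_0$ has $j$-invariant zero, are special.

\begin{lemma}\label{special}
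If $\chi_0>0$, then a chain of families as in Lemma \ref{flat} joins $X$ to a special surface.
\end{lemma}
\begin{proof}
The data $(C,\fg,p_4,p_6,B)$ with smooth total space form an algebraic stack, so it suffices to give analytic deformations. Since $X$ is smooth, $p_6$ vanishes to order at most one at the zeros of $p_4$. In particular $p_6\neq0$.

Near a multiple zero of $p_6$, choose a trivialization of $\fg$ and a coordinate such that $(p_4,p_6)=(1,y^k)$. Replace this disc by a disc with data $(1,y'^k+\epsilon)$, glued in along an annulus by $y=y'(1+\epsilon y'^{-k})^{1/k}$. After such small deformations, $p_6$ has simple zeros. Then $(sp_4,p_6)$ defines a smooth surface for $s$ in a Zariski open subset of $\CC$ containing $0$ and $1$.
\end{proof}

\subsection{Dependence on the base curve}
Let $\Gamma$ be a graph on the vertices $1,\dots,t$, identified with its set of edges, and let $K$ be the complete graph. Define
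\[
\kw_\Gamma\subset(\pi_*\ko_X(x\sigma))^{\boxtimes t}
\]
to be the sheaf on $C^t$ of those sections of $\ko_X(x\sigma)^{\boxtimes t}$ which vanish to order at least $n$ along the diagonals of $X^t$ indexed by $\Gamma$. Outside codimension two, $X^{[t]}$ is the quotient by $\fS_t$ of the blow-up of $X^t$ along the diagonals, and $\delta$ pulls back to the exceptional divisor. As $n$ is even, $\kf_t$ is therefore the invariant direct image of $\kw_K\otimes B^{\boxtimes t}$.

We will compare these sheaves with simpler ones. For $i\in\ZZ/x$, let $\|i\|$ be the least absolute value of a representative, and put $\Lambda(i)=\max(n-\|i\|,0)$. Let $\Delta_{jk}\subset C^t$ be the diagonals, and set
\[
\kw^0_\Gamma=\bigoplus_{i\in(\ZZ/x)^t}\ko_{C^t}\Bigl(-\sum_{\{j,k\}\in\Gamma}\Lambda(i_j-i_k)\Delta_{jk}\Bigr).
\]
Using $\kw^0_K$ in place of $\kw_K$, we define $\kf^0_t$, $N^0_t$ and $\Theta^0$.

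The following is a version of Okounkov's lemma on factorizable sheaves \cite[\S5.3]{Ok}. We need the explicit construction given in the proof.

\begin{lemma}\label{fact}
There are classes $\kg_t\in K(C)$, independent of $B$, such that
\[
\sum_{t\geq0}z^tR\Gamma(\kf_t)=\Sym^\bullet\Bigl(\sum_{t\geq1}z^tR\Gamma(C,\kg_t\otimes B^t)\Bigr).
\]
If $B$ varies over a smooth variety $T$, this holds in $K(T)[[z]]$. The same is true for the sheaves $\kf_t^0$.
\end{lemma}
\begin{proof}
Give $\kw_\emptyset\otimes\bigwedge^\bullet\CC^\Gamma$ the differential which is exterior multiplication by the sum of the basis vectors. Consider the subcomplex
\[
\ku_\Gamma=\bigoplus_{\Gamma'\subset\Gamma}\kw_{\Gamma'}\otimes\det\CC^{\Gamma\setminus\Gamma'}.
\]
As a graded equivariant sheaf, $\bigoplus_\Gamma\ku_\Gamma$ equals $\bigoplus_{\Gamma'}\kw_{\Gamma'}\otimes\bigwedge^\bullet\CC^{K\setminus\Gamma'}$. By exactness of the Koszul complex for $\Gamma'\neq K$, its class in $\fS_t$-equivariant $K$-theory is that of $\kw_K$.

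The complex $\ku_\Gamma$ is the external product of the complexes attached to the connected components of $\Gamma$. Let $\ku_t$ be the sum of the $\ku_\Gamma$ over connected graphs on $t$ vertices. By the K\"unneth formula, the left side of the statement is the symmetric algebra of $\sum_tz^tR\Gamma(\ku_t\otimes B^{\boxtimes t})^{\fS_t}$.

An edge $\{j,k\}\in\Gamma$ imposes no condition away from $\Delta_{jk}$, so there $\ku_\Gamma$ is the cone of an isomorphism. Hence the cohomology sheaves of $\ku_t$ are supported on the small diagonal $C\subset C^t$. Filter them by the powers of its ideal and take the invariant parts of the graded pieces. Define $\kg_t$ to be the sum of these sheaves on $C$, with signs given by the cohomological degree. The same proof applies to $\kw^0$.
\end{proof}

\begin{lemma}\label{linear}
There are series $A_1,A_2,A_3,A_1^0,A_2^0$ in $z$, depending only on $x$ and $n$, such that for all special surfaces
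\[
\log\Theta=bA_1+(1-g)A_2+\chi_0A_3,\qquad \log\Theta^0=bA_1^0+(1-g)A_2^0 .
\]
\end{lemma}
\begin{proof}
By Lemma \ref{fact}, $\Theta=\prod_t(1-z^t)^{-\chi(\kg_t\otimes B^t)}$. Let $\kh$ be one of the sheaves on $C$ which make up $\kg_t$. Its construction is functorial for isomorphisms of $(C,\fg,p_6)$ and commutes with \'etale base change. Away from the zeros of $p_6$, a special surface is \'etale locally a product with $F_0$, and the identification is unique up to a sixth root of unity. So the rank of $\kh$ is the same for all special surfaces. It remains to show that the degree of $\mathcal N_X=(\det\kh)^{6}$ is a linear form in $1-g$ and $\chi_0$.

Choose a simply ramified map $\phi:C\to\PP^1$ of large degree $m$, \'etale at the zeros of $p_6$. Functoriality gives an isomorphism $\mathcal N_X\cong\phi^*\mathcal N_{F_0\times\PP^1}$ away from these zeros and the ramification points. In suitable \'etale local coordinates and trivializations, $(\phi,p_6)$ is $(y^2,1)$ at a ramification point and $(y,y)$ at a zero of $p_6$. The orders of the isomorphism at these points are therefore universal constants $e_1$ and $e_2$. Writing $e_0=\deg\mathcal N_{F_0\times\PP^1}$, we get
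\[
\deg\mathcal N_X=me_0+(2g-2+2m)e_1+6\chi_0e_2 .
\]
The left side is independent of $m$, so it equals $(2g-2)e_1+6\chi_0e_2$. The proof for $\Theta^0$ is the same.
\end{proof}

\subsection{Degenerating the fiber}

\begin{lemma}\label{bound}
Let $X=F\times C$ and fix $t$. Then $N_t\le N^0_t$ for $b\gg0$.
\end{lemma}
\begin{proof}
For $s>0$ take $F=\CC^*/e^{2sx\ZZ}$. The functions
\[
\vartheta_i(w)=\sum_{k\equiv i\bmod x}e^{-sk^2}w^k,\qquad i\in\ZZ/x,
\]
form a basis of sections of a line bundle of degree $x$ on $F$, which is $\ko_F(x\sigma)$ for a suitable origin. Write sections of $\kf_t$ as $\sum_ic_i\,\vartheta_{i_1}(w_1)\cdots\vartheta_{i_t}(w_t)$. This makes $H^0(\kf_t)$ a subspace $W_s$ of the fixed space $\bigoplus_iH^0(C^t,B^{\boxtimes t})$.

Apply Lemma \ref{flat} and Serre vanishing to the Legendre family. We see that $N_t$ does not depend on $F$, and that for $b\gg0$ we have $\dim W_s=N_t$ for all $s$. Let $W_\infty$ be a limit point of the $W_s$ in the Grassmannian as $s\to\infty$. Its elements are $\fS_t$-invariant, so it suffices to show that they are sections of $\kw^0_K\otimes B^{\boxtimes t}$.

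Consider first constants $c_{k,l}$, periodic modulo $x$ in both indices, such that $\sum_{k,l\in\ZZ/x}c_{k,l}\vartheta_k(w)\vartheta_l(w')$ vanishes to order at least $h$ along $w=w'$. Let $\psi$ be a polynomial of degree less than $h$. Apply $\psi(w\partial_w-w'\partial_{w'})$, set $w'=w$ and take the coefficient of $w^p$. This gives
\[
\sum_{k,l\in\ZZ,\ k+l=p}c_{k,l}\,e^{-s(k-l)^2/2}\,\psi(k-l)=0 .
\]
Let $k_0,l_0$ be integers with $m=|k_0-l_0|<h$. Take $p=k_0+l_0$, and take $\psi$ of degree $m$ with value $1$ at $k_0-l_0$ and $0$ at the other numbers among $-m,-m+2,\dots,m$. All terms except that of $c_{k_0,l_0}$ now have $|k-l|\geq m+2$. Hence $|c_{k_0,l_0}|\le\epsilon(s)\max|c_{k,l}|$, where $\epsilon(s)$ is independent of the $c_{k,l}$ and tends to zero.

Now take an element of $W_s$, and fix $i_3,\dots,i_t$ and a point of $\Delta_{12}$. The $j$-th Taylor coefficients of the $c_i$ transversal to $\Delta_{12}$ satisfy the above hypothesis with $h=n-j$. So for an element of $W_\infty$, the $j$-th Taylor coefficient of $c_i$ is zero whenever $\|i_1-i_2\|<n-j$. Thus $c_i$ vanishes to order at least $\Lambda(i_1-i_2)$ along $\Delta_{12}$. The same holds for the other diagonals.
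\end{proof}

\begin{lemma}\label{P1}
For $C=\PP^1$ we have $\Theta^0=(1+u)^{x(b+1)}\prod_{\zeta^x=1}\Omega(\nu_\zeta)^{-1}$.
\end{lemma}
\begin{proof}
An orbit of $\fS_t$ on $(\ZZ/x)^t$ is given by multiplicities $k=(k_j)_{j\in\ZZ/x}$ with sum $t$. Let $\Lambda$ also denote the circulant matrix $(\Lambda(j-l))$. For $i$ in this orbit, divide the coefficient $c_i$ by the required powers of the equations of the diagonals. Since $n$ is even, the quotient is an arbitrary polynomial which is symmetric in each block of $k_j$ variables and has degree at most $b+n-(\Lambda k)_j$ in each variable of that block. So for $b\gg0$, and hence for all $b$,
\[
N_t^0=\sum_k\prod_j\binom{b+n-(\Lambda k)_j+k_j}{k_j}
=\sum_k\Bigl[\prod_ju_j^{k_j}\Bigr]\prod_j(1+u_j)^{b+n}\phi_j^{k_j},
\]
where $\phi_j=(1+u_j)\prod_l(1+u_l)^{-\Lambda(j-l)}$. By Lagrange inversion in several variables \cite{Go},
\[
\Theta^0=\frac{\prod_j(1+u_j)^{b+n}}{\det(\delta_{jl}-u_l\,\partial\log\phi_j/\partial u_l)},
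\]
evaluated at the solution of $u_j=z\phi_j$. As $\sum_l\Lambda(l)=n^2$, this solution is $u_j=u$. The matrix then equals $(1+u\Lambda)/(1+u)$. The eigenvalues of $\Lambda$ are the $\nu_\zeta$, whose sum is $xn$, and the formula follows.
\end{proof}

\subsection{Proof of Theorem \ref{count}}
By Lemmas \ref{flat} and \ref{special}, we may assume that $X$ is special. We have $\chi(L)=\chi_0+bx-(\chi_0x^2+\kappa x)/2$. So by Lemma \ref{linear} the logarithms of both sides are linear forms in $(b,1-g,\chi_0)$. It is then enough to treat a K3 surface and the product $F_0\times\PP^1$.

Let $X$ be K3 and $b\gg0$. Then $D$ is big, and it is movable by Lemma \ref{mov}. Such a divisor becomes nef on a birational hyperk\"ahler model \cite{HT}, and this model has the same Riemann--Roch polynomial as $X^{[t]}$ by \cite{Hu}. Kawamata--Viehweg vanishing and \cite[Theorem 5.3]{EGL} give
\[
N_t=\chi(X^{[t]},D)=\binom{\chi(L)-(n^2-1)(t-1)}{t}.
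\]
By \eqref{res}, this is the required formula. It also shows that $A_1=x\log(1+u)$, which equals $A_1^0$ by Lemma \ref{P1}.

Suppose that $A_2\neq A_2^0$, and let $cz^t$ be the lowest term of $A_2-A_2^0$. For $X=F_0\times C$, Lemma \ref{linear} gives $N_t-N_t^0=(1-g)c$ for all $b$. This is positive for $g=0$ or for $g=2$, which contradicts Lemma \ref{bound}. So $\Theta=\Theta^0$ for products, and Lemma \ref{P1} gives the required formula for $F_0\times\PP^1$. \qed

\section{Riemann--Roch on the moduli spaces}

Fix $t\geq2$ and a chamber $I$. By Lemma \ref{sums}, for $1\le k\le t$ there is an explicit polynomial $S_k(x,n)$ of degree $2k$, depending on $I$, such that
\[
S_k(x,n)=\frac12\sum_{\zeta^x=1,\ \zeta\ne1}\nu_\zeta^k
\]
for all positive integers $x,n$ with $n/x\in I$. Let $\theta$ be the principal polarization of $J$. Using $\theta$, we identify $H^2(J)$ with the space of self-adjoint endomorphisms of the symplectic space $H_1(J)$, so that $\theta$ becomes the identity. For a class $D$ as in \eqref{coord}, set
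\begin{gather*}
\Xi=n^2+x\gamma,\\
h=\chi_0+\tfrac12(\alpha^2-\kappa x)-(n^2-1)t-1+(1-g)n^2-\kappa S_1 .
\end{gather*}

\begin{theorem}\label{RR}
For every $D\in H^2(M_I)$,
\[
\int_{M_I}e^D\td(M_I)=[u^t]\exp\Bigl(-\sum_{k=1}^t\frac{(-u)^k}k\bigl(h+\kappa S_k+\tfrac12\tr\Xi^k\bigr)\Bigr).
\]
If $x,n$ are positive integers with $n/x\in I$, the right side equals
\begin{equation}\label{prod}
[u^t]\ (1+u)^h\det(1+u\Xi)^{1/2}\prod_{\zeta^x=1,\ \zeta\neq1}(1+\nu_\zeta u)^{\kappa/2}.
\end{equation}
\end{theorem}
\begin{proof}
The second statement follows by taking logarithms. Both sides of the first are polynomials in $D$ and are invariant under the transformations of Lemma \ref{transl}. For the right side, this is because it involves $\alpha$ only through $\alpha^2$ and $x$. For the left side, the Todd class is a polynomial in the Pontryagin classes and $c_1(M_I)=-\kappa\mu(f)$. By Zariski density we may thus assume that $D=D_0+\gamma$, where $D_0=\mu(L)-n\delta$ is as in Section 3 and $(x,n)$ lies in the cone of Theorem \ref{models}(3).

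Relative Kodaira vanishing and Theorem \ref{models}(2) give $R\rho_{I*}\ko(D_0)=\kf_t$. By Grothendieck--Riemann--Roch, the integral is $\int_J\omega_te^\gamma$, where $\omega_t$ is the Chern character of the derived direct image of $\kf_t$ on $J$.

Replace $B$ by $B\otimes\mathcal L$, where $\mathcal L$ is a normalized Poincar\'e bundle on $C\times\Pic^0(C)$. The Chern character of the resulting complex $R\Gamma(\kf_t)$ on $\Pic^0(C)$ is the Fourier transform $\hat\omega_t$. That of $R\Gamma(\kg_t\otimes B^t\otimes\mathcal L^t)$ is $\chi(\kg_t\otimes B^t)-t^2\rk(\kg_t)\theta$. The $k$-th Adams operation multiplies $\theta$ by $k$, so Lemma \ref{fact} gives
\[
\sum_t\hat\omega_tz^t=\Theta\,e^{-w\theta},\qquad
w=\sum_{k,t\geq1}t^2\rk(\kg_t)z^{kt}=z\frac{d}{dz}\frac{\partial\log\Theta}{\partial b}.
\]
By Theorem \ref{count}, $w=xu/(1+n^2u)$. The Fourier transform sends $\theta^{g-k}/(g-k)!$ to $(-\theta)^k/k!$, see \cite{Be}. Therefore
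\[
\sum_tz^t\int_J\omega_te^\gamma=\Theta\int_J\frac{(\theta+w\gamma)^g}{g!}
=\Theta\det(1+w\gamma)^{1/2}=\Theta\,\frac{\det(1+u\Xi)^{1/2}}{(1+n^2u)^g}.
\]
Theorem \ref{count} and \eqref{res} now give \eqref{prod}.
\end{proof}

Let $s_k$ be the homogeneous part of degree $2k$ of $S_k$. Taking the terms of degree $2t$ in $D$, we obtain the intersection form.

\begin{corollary}\label{form}
Set $Q=\frac12\alpha^2-(t-1)n^2+\frac12x\tr\gamma$ and $R_k=\kappa s_k(x,n)+\frac12\tr\Xi^k$. Then
\[
P_I(D):=\frac1{(2t)!}\int_{M_I}D^{2t}=[u^t]\exp\Bigl(uQ-\sum_{k=2}^t\frac{(-u)^k}kR_k\Bigr).
\]
\end{corollary}

\section{Isomorphisms between the cohomology rings}

We can now state and prove the classification.

\begin{theorem}\label{main}
Suppose that $X$ is not K3. Let $v$ and $v'$ be classes with coprime rank and fiber degree and with the same $t\geq2$. The following are equivalent:
\begin{enumerate}
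\item $I(v)=I(v')$;
\item $M_X(v)$ and $M_X(v')$ are isomorphic;
\item $M_X(v)$ and $M_X(v')$ are homotopy equivalent;
\item the graded algebras $H^*(M_X(v),\CC)$ and $H^*(M_X(v'),\CC)$ are isomorphic.
\end{enumerate}
\end{theorem}

\begin{corollary}
Suppose that $X$ is not K3 and $t\geq2$.
\begin{enumerate}
\item For $0<d<r$, the spaces $M_X(v)$ and $M_X(\hat v)$ are homotopy equivalent if and only if $t<r$ or $t=r=2$.
\item $M_X(v)$ is homotopy equivalent to $J\times X^{[t]}$ if and only if $at<r$ or $(r-a)t\le r$. For $r=2$, this means $t=2$.
\end{enumerate}
\end{corollary}
\begin{proof}
(1) If $t<r$, apply Lemma \ref{step}. If $t\geq r>2$, then by \eqref{neigh} the numbers $\lambda(\hat v)+\epsilon$ and $\lambda(v)+\epsilon$ lie on the same side of $\frac12$. They are separated by $a/r$, so the chambers differ. If $r=2$, the two chambers are the first and the last, and they coincide only for $t=2$.

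(2) The condition says that $I(v)=(0,1/t)$, which is the chamber of rank one.
\end{proof}

\subsection{Proof of Theorem \ref{main}}
By Theorem \ref{models}, only the implication (4)$\Rightarrow$(1) remains. Write $I=I(v)$ and $I'=I(v')$.

\begin{lemma}
If (4) holds, then $H^*(M_I)\cong H^*(M_{I'})$ as graded algebras.
\end{lemma}
\begin{proof}
We have an algebra $A=H^*(J)\otimes A_0=H^*(J)\otimes A_0'$, with subalgebras $A_0\cong H^*(M_I)$ and $A_0'\cong H^*(M_{I'})$. Their parts of degree one have the same dimension, so they have a common complement $W$ in $A^1$. The map $\bigwedge^\bullet W\otimes A_0\to A$ is surjective, hence bijective by dimension, and likewise for $A_0'$. Thus $A_0\cong A/WA\cong A_0'$.
\end{proof}

The subspace $H^2(J)\subset H^2(M_I)$ is spanned by the products of classes of degree one. After rescaling, we therefore get a linear automorphism $\phi$ of $H^2(X^{[t]})$ which preserves $H^2(J)$ and satisfies $P_{I'}\circ\phi=P_I$. We regard $\alpha,x,n,\gamma,\Xi,Q,R_k,s_k$ as functions on $H^2(X^{[t]})$. A prime denotes the corresponding function for $I'$, composed with $\phi$.

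\begin{lemma}\label{QR}
After multiplying $\phi$ by a $2t$-th root of unity, we have $Q=Q'$ and $R_k=R'_k$ for $2\le k\le t$.
\end{lemma}
\begin{proof}
Let $V$ be the subspace where $x$, $n$ and $\gamma$ vanish. It has dimension $b_2(X)-1=12\chi_0+4g-3\geq9$. The equations $x'=n'=\alpha^2=\alpha'^2=0$ cut out a cone of dimension at least $5$ in $V$. Since $V\cap H^2(J)=0$, the linear map $\alpha'$ is injective on $V\cap\{n'=0\}$. So the cone contains a point $\beta$ with $\alpha'(\beta)\notin\CC f$. Put $\gamma_0=\gamma'(\beta)$.

Replace $D$ by $D+y\beta$, with $y$ a variable. Then $R_k$, $x'$ and $n'$ do not change, while
\[
Q\mapsto Q+y\ell,\qquad Q'\mapsto Q'+y\ell',\qquad \Xi'\mapsto\Xi'+yx'\gamma_0 .
\]
Here $\ell=\alpha.\alpha(\beta)$ and $\ell'=\alpha'.\alpha'(\beta)+\frac12x'\tr\gamma_0$. The linear forms $\ell'$ and $x'$ are independent, and $\ell,\ell',x'$ vanish on $H^2(J)$. Comparing the coefficients of $y^t$ in Corollary \ref{form}, we find
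\[
\frac{\ell^t}{t!}=[u^t]\exp\Bigl(u\ell'-\sum_{k=2}^t\frac{(-ux')^k}{2k}\tr\gamma_0^k\Bigr).
\]
The right side is a binary form in $\ell'$ and $x'$ which starts with $\ell'^t/t!$ and has no term in $\ell'^{t-1}x'$. Hence $\ell=c\ell'$ with $c^t=1$, and then $\tr\gamma_0^k=0$ for $2\le k\le t$. The coefficients of $y^{t-1}$ now give
\begin{equation}\label{next}
\frac{\ell'^{t-1}(c^{-1}Q-Q')}{(t-1)!}=\frac12\sum_{k=2}^t\frac{\ell'^{t-k}(-x')^{k-1}}{(t-k)!}\tr(\Xi'\gamma_0^{k-1}).
\end{equation}

Differentiate in the direction $\phi^{-1}(\gamma_1)$, with $\gamma_1\in H^2(J)$. The left side stays divisible by $\ell'^{t-1}$. On the right, $\Xi'$ is replaced by $x'\gamma_1$, which gives a binary form of degree at most $t-2$ in $\ell'$. This form must be zero, so $\tr(\gamma_1\gamma_0)=0$ for all $\gamma_1$. The trace form is nondegenerate on self-adjoint endomorphisms, so $\gamma_0=0$. Now \eqref{next} reads $Q=cQ'$. Multiplying $\phi$ by a square root of $c$, we achieve $Q=Q'$ and $\ell=\ell'$.

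Since $\gamma_0=0$, both $R_k$ and $R'_k$ are constant along the lines $D+y\beta$, while $Q$ takes every value on a general such line. We may thus treat $Q$ as an independent variable in the identity $P_I=P_{I'}\circ\phi$. Comparing its powers gives $R_k=R_k'$ for $2\le k\le t$.
\end{proof}

Consider a coset of $H^2(J)$ on which $xx'\neq0$. The restriction of $R_2$ to it has exactly one critical point, given by $\Xi=0$. By Lemma \ref{QR}, this is also the point where $\Xi'=0$. Evaluate $Q=Q'$ and $R_k=R'_k$ there. Since $\kappa\neq0$, we obtain the following identities on $H^2(X^{[t]})/H^2(J)$:
\[
\tfrac12\alpha^2-(t-1+g)n^2=\tfrac12\alpha'^2-(t-1+g)n'^2,\qquad s_k=s'_k\quad(2\le k\le t).
\]
By Lemma \ref{sums}, the case $k=2$ reads $n^3(2x-3n)=n'^3(2x'-3n')$, so $n'$ is a multiple of $n$. The first identity shows that $n$ and $n'$ have the same nonzero square for the dual of this nondegenerate quadratic form. Hence $n'=\pm n$, and then $x'=\pm x$ with the same sign.

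As the $s_k$ have even degree, the chambers $I$ and $I'$ give the same polynomials $s_2,\dots,s_t$. By Lemma \ref{sums}, $I=I'$. \qed

\subsection{Varying the surface}

\begin{corollary}
Let $X$ and $X'$ be surfaces as in the Introduction, neither of them K3, and let $v,v'$ be classes on them with $t,t'\geq2$. If the invariants $(g,\chi_0,t,I)$ agree, then $M_X(v)$ and $M_{X'}(v')$ are diffeomorphic. Otherwise their cohomology rings are not isomorphic.
\end{corollary}
\begin{proof}
The dimension and the first two Betti numbers of $M_X(v)$ determine $g$, $t$ and $\chi_0$, so assume that these agree. A special surface is given by a curve, a reduced divisor of degree $6\chi_0$ and a sixth root of its line bundle. These data form a connected family, because the fundamental group of the space of such divisors surjects onto $H_1(J,\ZZ)$. By Lemma \ref{special}, we can therefore deform $X$ to $X'$.

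Every triple $(r,d,t)$ is realized with $c_1=-d\sigma+kf$, since then $t$ equals $rc_2+(r-1)dk$ plus a fixed integer. By Theorem \ref{models}, we may assume that $v$ has this form. The relative moduli space for the polarization $\sigma+Nf$, with $N\gg0$, is projective over the base of the deformation. It is also smooth over it, since the determinants deform and the traceless $\mathrm{Ext}^2$ vanishes \cite[\S7.1]{Br}. So $M_X(v)$ is diffeomorphic to a moduli space on $X'$ with the same chamber, and Theorem \ref{main} applies.
\end{proof}

\appendix
\section{Power sums and Farey fractions}

\begin{lemma}\label{sums}
Let $I$ be a chamber, $\lambda\in I$ and $1\le k\le t$. For all positive integers $x,n$ with $n/x\in I$, the number $\frac12\sum_{\zeta\neq1}\nu_\zeta^k$ is the value of the polynomial
\[
S_k=-\frac{n^{2k}}2+\frac x2\sum_{q=1}^k(-1)^{k-q}\binom{2k}{k-q}\sum_{p\in\ZZ,\ |p|<q\lambda}\binom{qn-|p|x+k-1}{2k-1}.
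\]
In every chamber, $S_1=n(x-n)/2$ and $s_2=n^3(2x-3n)/6$. The leading forms $s_2,\dots,s_t$ determine $I$.
\end{lemma}
\begin{proof}
The number $\nu_\zeta^k$ is the value at $y=\zeta$ of the Laurent polynomial
\[
y^{k(n-1)}\Bigl(\frac{1-y^{-n}}{1-y^{-1}}\Bigr)^{2k}=\sum_mc_my^m,\qquad c_m=c_{-m}.
\]
So the sum of the $\nu_\zeta^k$ over all $x$-th roots of unity is $x\sum_pc_{px}$. Expanding in $y^{-1}$, we find for $m\geq0$
\[
c_m=\sum_{1\le q\le k,\ qn-m\geq k}(-1)^{k-q}\binom{2k}{k-q}\binom{qn-m+k-1}{2k-1}.
\]
The last binomial coefficient vanishes for $0<qn-m<k$, so the condition may be replaced by $qn>m$. For $m=|p|x$, this is equivalent to $|p|<q\lambda$, because no fraction of denominator $q\le t$ lies in $I$. This proves the formula. For $k\le2$ only $p=0$ occurs, which gives $S_1$ and $s_2$.

Finally, let $I\neq I'$, and let $q\le t$ be the least denominator of a fraction which separates them. The two forms $s_q$ differ by
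\[
\pm\frac{x}{(2q-1)!}\sum_p(qn-px)^{2q-1},
\]
where $p/q$ runs over the separating fractions of denominator $q$. The coefficient of $xn^{2q-1}$ in this expression is not zero.
\end{proof}

\end{document}
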